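\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}

\newtheorem{itheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\cris}{_{\mathrm{cris}}}
\newcommand{\fr}[1]{\left\langle #1\right\rangle}

\title{The inseparability of unirational parametrisations of Fermat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --}
Let $X_d$ be the Fermat surface of degree $d\geq 4$ over an algebraically closed field of characteristic $p\nmid d$. By a theorem of Shioda and Katsura, $X_d$ is unirational exactly when $p^\nu\equiv -1\bmod d$ for some $\nu\geq1$. We study how inseparable its parametrisations have to be. For $d\neq5$, we prove that inseparable degree $p$ can be achieved if and only if $p\equiv-1\bmod d$; no other Fermat surface of degree $d\neq 5$ is a Zariski surface. For $\nu$ minimal and fixed, and $d$ a large prime, the least inseparable degree is exactly $p^\nu$. In fixed characteristic, it is not bounded by any polynomial in $d$. The lower bounds come from a divisibility property of the crystalline Frobenius of uniruled varieties.

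\medskip
\noindent{\it 2020 Math. Subj. Classification:} 14M20, 14G17, 14F30, 14J70, 11L05.

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Zariski \cite{Zar} discovered that a unirational surface over $k$ need not be rational. His examples admit a purely inseparable dominant rational map of degree $p$ from $\PP^2$, and nonrational surfaces with this property are now called \emph{Zariski surfaces}. A second source of examples is the family of Fermat surfaces
\[ X_d:\qquad x_0^d+x_1^d+x_2^d+x_3^d=0 \qquad (d\geq4,\ p\nmid d). \]
Shioda \cite{Shi74} parametrised them when $d$ divides $p^\nu+1$ for some $\nu\geq1$. Shioda and Katsura \cite[Theorem III]{SK} then proved that $X_d$ is not unirational for any other $d$.

\medskip
It is natural to ask which unirational surfaces are Zariski surfaces. The question goes back to Shioda \cite{Shi77} in the case of supersingular K3 and Kummer surfaces. Katsura and Sch\"utt \cite{KS} answered it positively for Kummer surfaces when $p\not\equiv1\bmod{12}$, which covers $X_4$ for $p\equiv3\bmod4$. Among Fermat surfaces of higher degree, Shioda's construction settles the case $d=p+1$. For the other values of $d$, it gives a parametrisation of inseparable degree dividing $p^\nu$. We know of no earlier result deciding whether this can be lowered to $p$.

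Our first result decides it in all degrees but one.

\begin{itheo}\label{ith.zar}
Let $d\geq4$ be coprime to $p$, with $d\neq5$. There is a dominant rational map $\PP^2\dashrightarrow X_d$ of inseparable degree $p$ if and only if $p\equiv-1\bmod d$. In particular, $X_d$ is not a Zariski surface unless $d$ divides $p+1$.
\end{itheo}

\noindent
Thus, in a given characteristic, infinitely many Fermat surfaces are unirational but only finitely many are Zariski surfaces. To go further, assume that $X_d$ is unirational. Write $\nu_p(d)$ for the least $\nu\geq1$ such that $d\mid p^\nu+1$. Write $p^{\iota_p(d)}$ for the least inseparable degree of a dominant rational map $\PP^2\dashrightarrow X_d$. One always has $1\leq\iota_p(d)\leq\nu_p(d)$.

\begin{itheo}\label{ith.large}
With this notation:
\begin{enumerate}[\rm(a)]
\item If $p$ is odd and $d=p^\nu+1$, then $\iota_p(d)=\nu$.
\item For every $\nu\geq1$ there is a $d_0(\nu)$ such that $\iota_p(d)=\nu$ whenever $d\geq d_0(\nu)$ is prime and $\nu_p(d)=\nu$.
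\item One has $\iota_p(d)\to\infty$ as $\nu_p(d)\to\infty$, uniformly in $p$ and $d$.
\item For prime $d$, one has $\iota_p(d)\gg\sqrt{\nu_p(d)}/\log d$, with an absolute implied constant.
\end{enumerate}
\end{itheo}

\noindent
Assertions (b) and (c) combine into a refinement of the Shioda--Katsura criterion. Given $h\geq1$, for all sufficiently large primes $d$ and all $p\neq d$, the surface $X_d$ has a parametrisation of inseparable degree at most $p^h$ if and only if $p^\nu\equiv-1\bmod d$ for some $1\leq\nu\leq h$ (Corollary \ref{cor.refine}). Assertion (d) gives, for each $p$, a set of primes $d$ of density $1/2$ for which $X_d$ is unirational, but only through maps of degree at least $\exp(d^{1/4-o(1)})$ (Corollary \ref{cor.exp}).

We do not determine $\iota_p(d)$ for all pairs $(p,d)$. In particular, the quintic in characteristic $p\equiv\pm2\bmod5$ escapes our method; see Remark \ref{rem.open}.

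\medskip
Here is how the proofs are organised. Section \ref{sec.surf} fixes the terminology and recalls the upper bound $\iota_p(d)\leq\nu_p(d)$. All the lower bounds rest on the following general statement, which is the subject of section \ref{sec.crys}.

\begin{itheo}\label{ith.crys}
Let $X/k$ be a smooth proper variety of dimension $n\geq1$ with a uniruling of inseparable degree $p^e$. Then $p^e$ annihilates $H^n(X,W\Ocal_X)$. The Frobenius $\Phi$ of $H=H^n\cris(X/W)$ satisfies
\[ p^e\cdot\Phi^m(H)\subseteq p^m H\qquad\text{for all } m\geq0. \]
\end{itheo}

\noindent
After inverting $p$, this says that the slopes of $H$ are at least $1$, a conclusion familiar from the work of Ekedahl \cite{Eke83} and Esnault \cite{Esn}. Sawin \cite{Saw} obtained a related obstruction to uniruledness from the action of Frobenius on $H^n(X,\Ocal_X)$. Pushforwards in Hodge--Witt cohomology are the main tool of Chatzistamatiou and R\"ulling \cite{CR}. What matters here is that the statement is integral, and that the separable degree does not enter into it, even when it is divisible by $p$.

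In section \ref{sec.fermat} we split the cohomology of $X_d$ into eigenspaces of rank one. When $X_d$ is unirational, the Hodge levels of these eigenspaces average to $1$ along every orbit of Frobenius; this is the supersingularity of the associated Jacobi sums. Theorem \ref{ith.crys} bounds the fluctuations of the \emph{partial} sums along an orbit. Sums of this kind were used by Dummigan \cite{Dum} and Ulmer \cite{Ulm} to compute the $p$-parts of Tate--Shafarevich groups. The rest of the paper consists in showing that they are large. Theorem \ref{ith.zar} is proved in section \ref{sec.zar}, and Theorem \ref{ith.large} in section \ref{sec.large}.

\section{The surfaces $X_d$ and their parametrisations}\label{sec.surf}

\begin{center}
\emph{In all that follows, $k$ is an algebraically closed field of characteristic $p>0$,\\ and $W=W(k)$ is its ring of Witt vectors.}
\end{center}

\subsection{Inseparable degrees}

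Let $X/k$ be a variety of dimension $n$. A \emph{uniruling} of $X$ is a dominant rational map $f:Y\times\PP^1\dashrightarrow X$, where $Y$ is a variety of dimension $n-1$. Its \emph{inseparable degree} is that of the finite extension $k(Y\times\PP^1)/k(X)$. A dominant rational map $\PP^n\dashrightarrow X$ is a uniruling, since $\PP^n$ is birational to $\PP^{n-1}\times\PP^1$.

\begin{defi}
An integer $d\geq4$ is \emph{admissible} if it divides $p^\nu+1$ for some $\nu\geq1$. For such a $d$, the integers $\nu_p(d)$ and $\iota_p(d)$ are defined as in the introduction.
\end{defi}

By the minimality of $\nu_p(d)$, we have
\begin{equation}\label{eq.order}
p^j\not\equiv\pm1\bmod d\qquad\text{for } 0<|j|<\nu_p(d).
\end{equation}
Indeed, $p^j\equiv1$ with $0<j<\nu_p(d)$ would give $p^{\nu_p(d)-j}\equiv-1$. It follows that $p$ has order $2\nu_p(d)$ modulo $d$.

\subsection{The upper bound}

The next result is essentially Shioda's \cite{Shi74}; see also \cite[\S2.5]{Che}. We include the short computation.

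\begin{prop}\label{prop.upper}
If $d$ is admissible, then $\iota_p(d)\leq\nu_p(d)$.
\end{prop}

\begin{proof}
Put $q=p^{\nu_p(d)}$. All nondegenerate Hermitian forms of rank $4$ over $\F_{q^2}$ are equivalent. Hence $X_{q+1}$ is projectively equivalent to the surface
\[ x_0x_2^q-x_2x_0^q+x_1x_3^q-x_3x_1^q=0 . \]
In the chart $x_3=1$, with $t=x_2$, the equation reads $x_1^q+tx_0^q=x_1+t^qx_0$. Adjoin $s=t^{1/q}$ to the function field and put $w=x_1+sx_0$. Then $w^q=x_1+s^{q^2}x_0$, so that
\[ x_0=\frac{w^q-w}{s^{q^2}-s},\qquad x_1=w-sx_0 . \]
Thus $k(X_{q+1})(s)=k(s,w)$ is a rational function field, of degree dividing $q$ over $k(X_{q+1})$. Finally, raising the coordinates to the power $(q+1)/d$, which is coprime to $p$, defines a separable dominant map $X_{q+1}\to X_d$.
\end{proof}

\section{A crystalline obstruction}\label{sec.crys}

\subsection{The de Rham--Witt complex}

For a smooth $k$-scheme $X$, let $W_r\Omega^\bullet_X$ be its de Rham--Witt complex of level $r\geq1$. We list the properties that will be needed.

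\begin{enumerate}[\sf(W1)]
\item If $X$ is irreducible, a section of $W_r\Omega^i_X$ that vanishes at the generic point is zero. Indeed, this sheaf is a successive extension of locally free $\Ocal_X$-modules \cite[I.3.9]{Ill}. Moreover, $W_r\Omega^i_X=0$ for $i>\dim X$.

\item If $L'/L$ is a finite separable extension of function fields over $k$, then $W_r\Omega^i_L\to W_r\Omega^i_{L'}$ is injective. Indeed, $W_r\Omega^i_{L'}=W_r(L')\otimes_{W_r(L)}W_r\Omega^i_L$, and $W_r(L')$ is \'etale, hence faithfully flat, over the artinian local ring $W_r(L)$ \cite[I.1.5.8 and I.1.14]{Ill}.

\item For any finite extension $M/L$ of function fields over $k$, there is a trace map $W_r\Omega^i_M\to W_r\Omega^i_L$. Its composite with $W_r\Omega^i_L\to W_r\Omega^i_M$ is multiplication by $[M:L]$. See \cite[Chap.~II]{Gro}, and also \cite{CR}.

\item For smooth $Y$, the projective bundle formula gives $H^0(Y\times\PP^1,W_r\Omega^i)=H^0(Y,W_r\Omega^i)$ \cite[Chap.~I, \S4]{Gro}.

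\item If $X$ is smooth and proper of dimension $n$, the finite length $W_r(k)$-modules $H^n(X,W_r\Ocal_X)$ and $H^0(X,W_r\Omega^n_X)$ are dual to each other \cite{Eke84}.

\item If $X$ is smooth and proper, then $H^n\cris(X/W)=\mathbb{H}^n(X,W\Omega_X^\bullet)$ and $H^n(X,W\Ocal_X)=\varprojlim_rH^n(X,W_r\Ocal_X)$. The crystalline Frobenius $\Phi$ is induced by the endomorphism of $W\Omega^\bullet_X$ equal to $p^iF$ in degree $i$, where $dF=pFd$ \cite[I.2 and Chap.~II]{Ill}.
\end{enumerate}

\subsection{Proof of Theorem \ref{ith.crys}}

Let $f:Y\times\PP^1\dashrightarrow X$ be a uniruling of inseparable degree $p^e$. We may shrink $Y$ so that it is smooth. Since $X$ is proper, the indeterminacy locus of $f$ has dimension at most $n-2$, so its image in $Y$ is a proper closed subset. After removing this image, $f$ is a morphism.

Let $r\geq1$ and $\omega\in H^0(X,W_r\Omega^n_X)$. As $\dim Y=n-1$, properties \textsf{(W4)} and \textsf{(W1)} give $f^*\omega=0$. Put $L=k(X)$ and $M=k(Y\times\PP^1)$, and let $L'$ be the separable closure of $L$ in $M$. Then $[M:L']=p^e$.

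The image $\omega'$ of $\omega$ in $W_r\Omega^n_{L'}$ vanishes in $W_r\Omega^n_M$. Hence $p^e\omega'=0$ by \textsf{(W3)}. By \textsf{(W2)}, the section $p^e\omega$ vanishes at the generic point of $X$, and so $p^e\omega=0$ by \textsf{(W1)}. The duality \textsf{(W5)} shows that $p^e$ annihilates $H^n(X,W_r\Ocal_X)$ for every $r$. Therefore it annihilates $H^n(X,W\Ocal_X)$.

Now consider the exact sequence
\[ \mathbb{H}^n(X,W\Omega_X^{\geq1})\longrightarrow H\longrightarrow H^n(X,W\Ocal_X), \]
and let $P\subseteq H$ be the image of the first map. We have just shown that $p^eH\subseteq P$. The maps $p^{i-1}F$, for $i\geq1$, commute with the differential. They define an endomorphism $\Phi'$ of the complex $W\Omega_X^{\geq1}$, and $\Phi=p\Phi'$ on this complex. Hence $\Phi^m(P)\subseteq p^mP$ for all $m\geq0$. We conclude that $p^e\Phi^m(H)\subseteq\Phi^m(P)\subseteq p^mH$. \qed

\subsection{Smooth hypersurfaces}

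For a smooth hypersurface $X\subseteq\PP^{n+1}$, the crystalline cohomology is torsion-free and the Hodge--de Rham spectral sequence degenerates. This follows from the existence of a lift to $W$ and from \cite{SGA}. Before turning to Fermat surfaces, we record a consequence which holds for all such $X$.

\begin{coro}\label{cor.hyp}
Let $X\subseteq\PP^{n+1}$ be a smooth hypersurface of degree $d$ and dimension $n\geq1$. If $X$ has a uniruling of inseparable degree $p^e$, then $d<(n+2)p^{e+1}$. In particular, smooth Zariski surfaces in $\PP^3$ have degree less than $4p^2$.
\end{coro}

\begin{proof}
Put $q=p^{e+1}$ and let $g$ be an equation of $X$. Theorem \ref{ith.crys} gives $\Phi^{e+1}(H)\subseteq pH$. Since $H$ surjects onto $H^n(X,\Ocal_X)$, the $(e+1)$th iterate of Frobenius vanishes on the latter space.

Identify $H^n(X,\Ocal_X)$ with $H^{n+1}(\PP^{n+1},\Ocal(-d))$. It has a basis of monomials $x^{-v}$, with all $v_i\geq1$ and $\sum v_i=d$. The iterate in question is $\xi\mapsto g^{q-1}\xi^q$.

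Suppose that $d\geq(n+2)q$, and let $x^u$ be a monomial occurring in $g^{q-1}$. Then
\[ \sum_i\big(\lfloor u_i/q\rfloor+1\big)\leq d-d/q+n+2\leq d . \]
So there is a basis element $x^{-v}$ with $qv_i>u_i$ for all $i$. Its image contains the monomial $x^{u-qv}$, all of whose exponents are negative. This image is therefore nonzero, a contradiction.
\end{proof}

\section{The Frobenius of $X_d$}\label{sec.fermat}

\subsection{Eigenspaces}

Let $d\geq4$ be coprime to $p$ and let $H=H^2\cris(X_d/W)$. We write $\fr{y}\in[0,1)$ for the fractional part of $y\in\R/\Z$. Set
\[ A_d=\Big\{a=(a_0,\dots,a_3)\in(\Z/d\Z\smallsetminus\{0\})^4 \ :\ \textstyle\sum_j a_j=0\Big\}. \]
For $a\in A_d$, put $|a|=\sum_j\fr{a_j/d}\in\{1,2,3\}$. Note that $|-a|=4-|a|$.

The group $G=\mu_d^4/\mu_d$ acts on $X_d$ and has order coprime to $p$. Through Teichm\"uller lifts, each $a\in A_d$ defines a character $(\zeta_j)\mapsto\prod\zeta_j^{a_j}$ of $G$ with values in $W^\times$. Let $H_a\subseteq H$ be the corresponding eigenspace. The following description is well known.

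\begin{lemm}\label{lem.eigen}
One has $H=H^G\oplus\bigoplus_{a\in A_d}H_a$. Each $H_a$ is free of rank one, and $\Phi(H_a)=p^{3-|a|}H_{pa}$.
\end{lemm}

\begin{proof}
The module $H$ is the de Rham cohomology of the Fermat surface over $W$. Its Hodge filtration is a filtration by $G$-stable direct summands, compatible with base change \cite{SGA}. In characteristic zero, the nontrivial characters of $G$ that occur are those of $A_d$. Each occurs once, and the eigenspace of $a$ has Hodge type $(3-|a|,|a|-1)$; see \cite[\S7]{Del}. This gives the decomposition. It also shows that $H_a/pH_a$ lies in the $i$th step of the Hodge filtration of $H/pH$ if and only if $i\leq3-|a|$.

The map $\Phi$ is injective, semilinear, and commutes with $G$. Hence $\Phi(H_a)=p^{w(a)}H_{pa}$ for some integer $w(a)\geq0$. By Mazur's theorem \cite[Theorem 8.26]{BO}, the $i$th step of the Hodge filtration of $H/pH$ is the image of $\Phi^{-1}(p^iH)$. This image contains $H_a/pH_a$ if and only if $i\leq w(a)$. Therefore $w(a)=3-|a|$.
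\end{proof}

\begin{prop}\label{prop.walk}
Suppose that $X_d$ has a uniruling of inseparable degree $p^e$. Then, for all $a\in A_d$ and $m\geq0$,
\[ \Big|\sum_{i=0}^{m-1}\big(|p^ia|-2\big)\Big|\leq e . \]
\end{prop}

\begin{proof}
Let $S$ denote the sum inside the absolute value. Iterating Lemma \ref{lem.eigen} gives $\Phi^m(H_a)=p^{m-S}H_{p^ma}$. Theorem \ref{ith.crys} then implies that $e+m-S\geq m$, that is, $S\leq e$. Replacing $a$ by $-a$ changes $S$ into $-S$.
\end{proof}

\subsection{Sums along an orbit}

From now on $d$ is admissible. For $x\in\Z/d\Z$, put $B(x)=\fr{x/d}-\frac12$ if $x\neq0$, and $B(0)=0$. The function $B$ is odd, and $|a|-2=\sum_jB(a_j)$ for $a\in A_d$.

\begin{defi}
For $m\geq0$ and $x\in\Z/d\Z$, we let
\[ b_m(x)=\sum_{i=0}^{m-1}B(p^ix),\qquad \Delta_p(d)=\max_{m,\,x}|b_m(x)| . \]
\end{defi}

The maximum exists. Indeed, with $\nu=\nu_p(d)$, we have $B(p^\nu x)=-B(x)$, and so $b_{m+2\nu}=b_m$. We will use Proposition \ref{prop.walk} only for characters of the form $(x,x,x,-3x)$, in the two ways below.

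\begin{lemm}\label{lem.two}
Let $d$ be admissible.
\begin{enumerate}[\rm(i)]
\item If some $x\in\Z/d\Z$ satisfies $0<\fr{p^ix/d}<1/3$ for all $0\leq i<m$, then $\iota_p(d)\geq m$. In particular, $\iota_p(d)\geq1$.
\item One has $\iota_p(d)\geq2\Delta_p(d)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) We may assume that $m\geq1$. Then $a=(x,x,x,-3x)$ lies in $A_d$, and $|p^ia|=1$ for $0\leq i<m$. Proposition \ref{prop.walk} gives the claim. For the last assertion, take $x=1$ and $m=1$.

(ii) Write $\Delta=\Delta_p(d)$, and note that $\Delta\geq|B(1)|\geq1/4$. Since $b_m$ is odd, we can choose $m$ and $x$ with $b_m(x)=\Delta$.

Suppose that $x$ has order $3$. Then $3\mid d$, so $p\equiv-1\bmod3$. The terms $B(p^ix)$ are then alternately $1/6$ and $-1/6$, which contradicts $\Delta\geq1/4$.

Hence $a=(x,x,x,-3x)$ lies in $A_d$. Proposition \ref{prop.walk} yields $\iota_p(d)\geq3b_m(x)-b_m(3x)\geq2\Delta$.
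\end{proof}

\section{Parametrisations of inseparable degree $p$}\label{sec.zar}

\begin{prop}\label{prop.half}
Let $d\neq5$ be admissible, and assume that $p\not\equiv-1\bmod d$. Then $\Delta_p(d)>1/2$.
\end{prop}

\begin{proof}
Assume that $\Delta_p(d)\leq1/2$. Since $\nu_p(d)\geq2$, the order of $p$ modulo $d$ is at least $4$. In particular, $p^2\not\equiv1\bmod d$. Write $p\equiv-s\bmod d$, with $2\leq s\leq d-1$ and $\gcd(s,d)=1$.

For $1\leq x\leq d-1$, let $x'\in\{1,\dots,d-1\}$ be the residue of $-sx$. The inequality $b_2(x)\geq-1/2$ reads
\begin{equation}\label{eq.two}
x+x'\geq d/2 .
\end{equation}

We first show that $-2$ is congruent to $p$ or to $p^{-1}$ modulo $d$. Taking $x=1$ in \eqref{eq.two} gives $2s\leq d+2$. There are three cases.
\begin{itemize}
\item Suppose that $2s=d+2$. Then $d$ is even and $s$ is odd. So $s^2-1=\frac d2(s+1)$ is divisible by $d$, which is excluded.
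\item Suppose that $2s=d+1$. Then $p^{-1}\equiv-2$.
\item Suppose that $2s\leq d$. Write $d=xs+t$, with $x\geq2$ and $0<t<s$. Then $x'=t$, and \eqref{eq.two} becomes $t\geq x(s-2)$. Hence $s-1\geq2(s-2)$, so that $s\leq3$. If $s=3$, then $x=t=2$ and $d=8$; this gives $p^2\equiv1$, which is excluded. Thus $s=2$ and $p\equiv-2$.
\end{itemize}

Replacing $p$ by its inverse modulo $d$ only reverses the order of the terms in the sums $b_m$. We may therefore compute $\Delta_p(d)$ with the multiplier $-2$. The integer $d$ is odd. It is not divisible by $3$, since a power of $-2$ is congruent to $-1$ modulo $d$. So $d=7$ or $d\geq11$.

If $d=7$, the orbit of $x=5$ begins with $5,4,6$. Hence $b_3(5)=15/7-3/2=9/14>1/2$.

If $d\geq11$, choose $\eta=\pm1$ so that $x=(d+\eta)/3$ is an integer, and put $\delta=\eta/(3d)$. Since $-2\equiv1\bmod3$ and $8|\delta|<1/3$, we have
\[ \fr{(-2)^ix/d}=\tfrac13+(-2)^i\delta\qquad\text{for } 0\leq i\leq3 . \]
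Therefore $b_4(x)=-\frac23-5\delta\leq-\frac23+\frac5{33}<-\frac12$.

In both cases we have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ith.zar}]
If $d$ is not admissible, then $X_d$ is not unirational \cite[Theorem III]{SK}. If $p\equiv-1\bmod d$, then $\iota_p(d)=1$ by Proposition \ref{prop.upper} and Lemma \ref{lem.two}(i). In the remaining cases, Proposition \ref{prop.half} and Lemma \ref{lem.two}(ii) give $\iota_p(d)>1$.
\end{proof}

For instance, the Fermat septic is unirational in characteristics $3$ and $5$, but it is a Zariski surface in neither.

\section{Large inseparable degrees}\label{sec.large}

We now prove the four assertions of Theorem \ref{ith.large}. The first two come from orbits that stay close to $0$ for as long as possible. The last two come from mean square estimates.

\subsection{Cases where Shioda's parametrisation is optimal}

\begin{proof}[Proof of Theorem \ref{ith.large}\,{\rm(a)}]
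As $p\geq3$, we have $3p^i\leq p^\nu<d$ for $0\leq i<\nu$. Lemma \ref{lem.two}(i), applied with $x=1$, gives $\iota_p(d)\geq\nu$. The reverse inequality is Proposition \ref{prop.upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ith.large}\,{\rm(b)}]
Fix $\nu\geq1$. Consider any sequence of pairs $(p,d)$ with $d$ prime, $d\to\infty$ and $\nu_p(d)=\nu$. It suffices to show that $\iota_p(d)\geq\nu$ for all but finitely many of them.

Let $\mu_{p,d}$ be the uniform probability measure on the finite subgroup
\[ \big\{(x/d,\ px/d,\ \dots,\ p^{\nu-1}x/d)\ :\ x\in\Z/d\Z\big\}\subseteq(\R/\Z)^\nu . \]
We identify the character group of $(\R/\Z)^\nu$ with the group of polynomials $g=\sum g_iT^i\in\Z[T]$ of degree less than $\nu$. The Fourier coefficient of $\mu_{p,d}$ at $g$ is $1$ if $d\mid g(p)$, and $0$ otherwise.

Let $C$ be the cyclotomic polynomial of index $2\nu$. Since $p$ has order $2\nu$ modulo the prime $d$, we have $d\mid C(p)$. If $C$ divides $g$, it follows that $d\mid g(p)$. If not, the resultant of $C$ and $g$ is a nonzero integer, and $d\nmid g(p)$ as soon as $d$ exceeds its absolute value. By Weyl's criterion, $\mu_{p,d}$ converges weakly to the Haar measure of the closed subgroup
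\[ \mathbb{T}=\Big\{y\in(\R/\Z)^\nu\ :\ \textstyle\sum_i g_iy_i=0 \text{ for all } g \text{ of degree} <\nu \text{ divisible by } C\Big\}. \]

Put $\zeta=\exp(\pi\sqrt{-1}/\nu)$ and $v_i=\sin\big(\pi(i+\frac12)/\nu\big)$ for $0\leq i<\nu$. All the $v_i$ are positive. If $C$ divides $g$, then $\sum g_iv_i$ is the imaginary part of $\exp\big(\pi\sqrt{-1}/(2\nu)\big)\,g(\zeta)$, which is zero. So $\mathbb{T}$ contains the image of the line $\R v$. In particular, it meets the open box $(0,1/3)^\nu$.

This box therefore has positive Haar measure in $\mathbb{T}$, and so positive $\mu_{p,d}$-measure for all large $d$ in the sequence. Lemma \ref{lem.two}(i) then gives $\iota_p(d)\geq\nu$.
\end{proof}

\subsection{Unbounded inseparability (I)}

For a function $f$ on $\Z/d\Z$, we write $\widehat f(u)=\frac1d\sum_xf(x)\exp(-2\pi\sqrt{-1}\,ux/d)$. Summing a geometric series and its derivative gives
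\begin{equation}\label{eq.cot}
\widehat B(u)=\frac{\sqrt{-1}}{2d}\cot\frac{\pi u}{d}\qquad(u\not\equiv0\bmod d).
\end{equation}
Hence $|\widehat B(u)|\leq1/(2\pi|u|)$ for $0<|u|\leq d/2$. Also, $\widehat B(u)\to\sqrt{-1}/(2\pi u)$ when $u\neq0$ is fixed and $d\to\infty$.

\begin{proof}[Proof of Theorem \ref{ith.large}\,{\rm(c)}]
In view of Lemma \ref{lem.two}(ii), it suffices to rule out a sequence of pairs $(p,d)$ along which $\nu_p(d)\to\infty$ while $\Delta_p(d)$ stays bounded. Along such a sequence, $d\to\infty$.

For $j\in\Z$, consider the residue of $p^j$ modulo $d$ in the interval $(-d/2,d/2]$. By a diagonal extraction, we may assume that for each $j$ one of two things happens. Either this residue is eventually equal to a fixed integer $r_j$, or its absolute value tends to infinity. Let $J$ be the set of indices of the first kind.

We claim that either $J=\{0\}$, or $J=\{0,j_0,2j_0,\dots\}$ for some $j_0\neq0$, with $r_{ij_0}=\rho^i$ for an integer $\rho$ satisfying $|\rho|\geq2$.

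Since $d\to\infty$, a congruence between fixed integers that holds along the sequence is an equality. Thus $J$ contains $0$ and is closed under addition, and $r_{j+j'}=r_jr_{j'}$. By \eqref{eq.order}, we have $|r_j|\geq2$ for all nonzero $j\in J$. If $J$ contained $j>0$ and $j'<0$, we would get $r_j^{|j'|}r_{j'}^{\,j}=r_0=1$, which is impossible. So all nonzero elements of $J$ have the same sign.

Suppose that $J\neq\{0\}$. Let $j_0$ be its nonzero element of least absolute value, and put $\rho=r_{j_0}$. Given $j\in J$, write $|j|=i|j_0|+t$ with $0\leq t<|j_0|$. From $r_j^{|j_0|}=\rho^{|j|}$, we see that the rational number $w=r_j/\rho^i$ satisfies $w^{|j_0|}=\rho^t$. It is therefore an integer. Since $\rho$ is eventually a unit modulo $d$, we get $p^{j-ij_0}\equiv w\bmod d$. Hence $j-ij_0\in J$, which forces $t=0$. This proves the claim.

Now fix $m\geq1$, and let $0\leq t<m$. By \eqref{eq.cot},
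\[ \widehat{b_m}(p^t)=\sum_{t-m<j\leq t}\widehat B(p^j)\ \longrightarrow\ \frac{\sqrt{-1}}{2\pi}\sum_{\substack{t-m<j\leq t\\ j\in J}}\frac1{r_j} . \]
The range of summation is an interval containing $0$. By the claim, the last sum is either $1$ or of the form $1+\rho^{-1}+\dots+\rho^{-i}$. In all cases it is at least $1/2$.

The classes $1,p,\dots,p^{m-1}$ are eventually distinct modulo $d$. Parseval's identity then gives
\[ \liminf\Delta_p(d)^2\ \geq\ \liminf\sum_{t=0}^{m-1}\big|\widehat{b_m}(p^t)\big|^2\ \geq\ \frac{m}{16\pi^2} . \]
As $m$ is arbitrary, this contradicts the boundedness of $\Delta_p(d)$.
\end{proof}

\begin{coro}\label{cor.refine}
Let $h\geq1$. For every sufficiently large prime $d$ (depending only on $h$) and every $p\neq d$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item there is a dominant rational map $\PP^2\dashrightarrow X_d$ of inseparable degree at most $p^h$;
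\item one has $p^\nu\equiv-1\bmod d$ for some $1\leq\nu\leq h$.
\end{enumerate}
\end{coro}

\begin{proof}
Proposition \ref{prop.upper} shows that (ii) implies (i). Conversely, assume (i). Then $d$ is admissible by \cite{SK}. By Theorem \ref{ith.large}(c), we have $\nu_p(d)\leq N$ for some $N$ depending only on $h$. If $d\geq\max_{\nu\leq N}d_0(\nu)$, Theorem \ref{ith.large}(b) gives $\nu_p(d)=\iota_p(d)\leq h$.
\end{proof}

\subsection{Unbounded inseparability (II)}

For prime $d$, multiplicative characters give a quantitative bound. We use two classical facts about a Dirichlet character $\chi$ modulo the prime $d$.
\begin{itemize}
\item If $\chi$ is odd, then $\big|\sum_xB(x)\chi(x)\big|=\sqrt d\,|L(1,\chi)|/\pi$; see \cite[Theorem 4.9]{Was}.
\item If $\chi$ is not real, then $|L(1,\chi)|\geq c/\log d$ for an absolute constant $c>0$; see \cite[Theorem 11.4]{MV}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{ith.large}\,{\rm(d)}]
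Put $\nu=\nu_p(d)$. Since $\iota_p(d)\geq1$, we may assume that $\nu\geq2$. The function $b_\nu$ satisfies
\[ b_\nu(px)-b_\nu(x)=B(p^\nu x)-B(x)=-2B(x) . \]
Multiplying by a character $\chi$ of $(\Z/d\Z)^\times$ and summing over $x$, we obtain
\[ \big(\overline\chi(p)-1\big)\sum_xb_\nu(x)\chi(x)=-2\sum_xB(x)\chi(x) . \]

There are $(d-1)/(2\nu)$ characters with $\chi(p)=\exp(\pi\sqrt{-1}/\nu)$. They are odd, because $\chi(-1)=\chi(p)^\nu=-1$. They are not real, because $\nu\geq2$. They also satisfy $|\overline\chi(p)-1|\leq\pi/\nu$. For each of them, therefore,
\[ \Big|\sum_xb_\nu(x)\chi(x)\Big|\geq\frac{2c\,\nu\sqrt d}{\pi^2\log d} . \]
By orthogonality of characters,
\[ (d-1)^2\Delta_p(d)^2\ \geq\ \sum_\chi\Big|\sum_xb_\nu(x)\chi(x)\Big|^2\ \geq\ \frac{d-1}{2\nu}\cdot\frac{4c^2\nu^2d}{\pi^4(\log d)^2} . \]
Hence $\Delta_p(d)\geq\sqrt2\,c\,\pi^{-2}\sqrt\nu/\log d$, and Lemma \ref{lem.two}(ii) completes the proof.
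\end{proof}

\begin{coro}\label{cor.exp}
Fix $p$. There is a set of primes $d$, of density $1/2$, for which $X_d$ is unirational and
\[ \iota_p(d)\gg d^{1/4}(\log d)^{-3/2} . \]
In particular, the least degree of a unirational parametrisation of $X_d$ is not bounded by a polynomial in $d$.
\end{coro}

\begin{proof}
The primes $d\geq5$ modulo which $p$ is not a square have density $1/2$. They are admissible, since $p^{(d-1)/2}\equiv-1\bmod d$.

A prime modulo which $p$ has order at most $y$ divides $\prod_{j\leq y}(p^j-1)$. There are thus $O_p(y^2)$ such primes. Taking $y=\sqrt x/\log x$, we see that the primes $d\leq x$ modulo which $p$ has order at most $y$ number $O_p(x/(\log x)^2)$. So $\nu_p(d)\gg\sqrt d/\log d$ for all admissible primes outside a set of density zero. It remains to apply Theorem \ref{ith.large}(d).
\end{proof}

\begin{rema}\label{rem.open}
All our lower bounds come from Proposition \ref{prop.walk}, so they hold for arbitrary unirulings of $X_d$. The following points are left open.
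\begin{enumerate}[(a)]
\item For $d=5$ and $p\equiv\pm2\bmod5$, one finds $\Delta_p(5)=2/5$. The sums in Proposition \ref{prop.walk} are then integers of absolute value at most $8/5$, hence at most $1$. Our method cannot decide whether $\iota_p(5)$ is $1$ or $2$.
\item When $d$ is a proper divisor of $p+1$, the parametrisation of Proposition \ref{prop.upper} has inseparable degree $p$ but is not purely inseparable. We make no claim that $X_d$ is a Zariski surface in that case.
\item When $\nu_p(d)$ is large compared with $\log d$, a gap remains between the lower bound of Theorem \ref{ith.large}(d) and the upper bound $\nu_p(d)$.
\end{enumerate}
\end{rema}

\end{document}
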